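\documentclass[twocolumn,amsmath,amssymb,prb]{revtex4}
\usepackage{amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\artanh}{artanh}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}

\title{Memory capacity of percolation with plasticity systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Percolation with plasticity (PWP) media with $N$ electrodes have been credited with $N!$ memory units by counting their conductive pathways. We determine how many bits such networks of non-ohmic resistors can return in static measurements. The answer is governed by the bias window $V$, measured in units of $2k_BT/q$. At fixed $V$ the capacity is at most polynomial in $N$. It grows doubly exponentially with $V$ up to $V\sim\ln N$, and equals $[\Theta(V/\ln N)]^N$ for $\ln N\le V\le N^2$. Thus a window of order $N\ln N$ is necessary and sufficient for $N!$ bits. The upper bounds hold for every sample, whatever its size, disorder, or switching history, and follow from a complex maximum principle. The lower bounds are attained by explicit passive networks whose bits are individually written by threshold switching and read without disturbance.
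\end{abstract}
\maketitle

\section{Introduction}

Disordered conductors with many electrodes are attractive for neuromorphic computing because one piece of material contains a vast number of nonlinear elements.\cite{dopant,nano} Karpov, Serpen, and Patmiou,\cite{ksp} building on Ref.~\onlinecite{earlier}, proposed to use percolating conductors\cite{se} whose microscopic resistors switch permanently in a strong field. They called this percolation with plasticity (PWP). Their central estimate is that $N$ electrodes provide $N!$ pathways serving as memory units. They left its validation open, and a count of pathways does not show how many bits can be recovered from outside.

Later work has not, to our knowledge, settled that question. Classification capacity has been estimated empirically for dopant networks\cite{dopant} and bounded by the number of control parameters for stochastic classifiers.\cite{aslyamov} A bound of the latter kind grows with the number of adjustable elements, which is enormous in a PWP. Resistive networks are universal approximators when amplifiers are allowed.\cite{scellier} Without amplifiers, van Waarde, Scellier, and Nguyen\cite{waarde} recently showed that suitably chosen monotone elements approximate every continuous, monotone, shift-equivariant function. In a PWP, however, the nonlinearity is fixed by temperature. Finally, it is well known that $N$ lines can select exponentially many nanowires,\cite{dehon} also through passive non-ohmic resistors\cite{robinett} and with multilevel codes.\cite{jamaa} Selecting a cell is only part of the task, since its signal must then reach the output against the background of all the other cells.

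Here we find the capacity of the PWP model through matching upper and lower bounds. Let $V$ be the range of applied voltages in units of $2k_BT/q$. We prove the following.\\
(i) At fixed $V$ and fixed resolution, no sample returns more than polynomially many bits in $N$.\\
(ii) The largest possible capacity is doubly exponential in $V$ for $\ln\ln N\le V\le\ln N$.\\
(iii) A window of order $\ln N$ is necessary and sufficient for a capacity exponential in $N$.\\
(iv) For $\ln N\le V\le N^2$, the $N$th root of the capacity is $V/\ln N$ to within constant factors. In particular, $N!$ bits are attainable, and the window they require is of order $N\ln N$.

Section~\ref{sec:qual} explains the ideas informally. Section~\ref{sec:model} defines the model and states the theorem, which is proved in Sec.~\ref{sec:cap}. Consequences for functionality are given in Sec.~\ref{sec:ex}. Sections~\ref{sec:met} and \ref{sec:num} discuss the cost of the construction and numerical values. Section~\ref{sec:rand} concerns randomness, and Sec.~\ref{sec:concl} concludes.

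\section{Qualitative description}\label{sec:qual}

This section is only a guide to the proofs.
\begin{enumerate}
\item The current through one activated resistor is smooth on the scale $k_BT/q$. A large network might be expected to build much sharper features. It cannot: its response is analytic in a complex strip whose width does not depend on the network.
\item On a cube of electrode voltages with side $\Delta$, the response is therefore close to a polynomial of degree roughly $e^{\Delta}$. For $\Delta$ somewhat below $\ln N$, that polynomial has subexponentially many coefficients. The capacity is then limited by the number of such cubes, about $(V/\ln N)^N$.
\item Reaching this limit requires collecting the signals of $M\gg1$ cells at one probe. A single collecting line needs $V\gtrsim\ln M$, which is of order $N$ when $M$ is exponential. A tree of selectors avoids this cost, but the simplest passive gates halve the signal at every level.
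\item The loss can be made exponentially small in $V$. We use a ladder in which each node is tied to the signal and to the preceding node, and only the first node is tied to a supply electrode. The influence of the supply decays geometrically along the ladder.
\item Trees of depth exponential in $V$ then become possible. Their number of leaves is doubly exponential in $V$, until the electrodes run out.
\end{enumerate}

\section{Standard PWP model}\label{sec:model}

We measure potentials in units of $2k_BT/q$, about 52~mV at room temperature. A microscopic resistor, or bond, with barrier $\xi k_BT$ and voltage drop $U$ carries the current\cite{ksp}
\begin{equation}\label{eq:sinh}
J=g\sinh U,\qquad g=J_0e^{-\xi}.
\end{equation}
We call $g$ its conductance.

A network is any finite graph of such bonds. It has $N$ electrodes held at potentials $x=(x_1,\dots,x_N)$. The other nodes are interior. Each has a path to some electrode, and their potentials $v_u$ obey Kirchhoff's current law. One interior node is the probe, and its potential $\phi(x)$ is the \emph{response}. All $x_i$ are confined to a window of length $V$. Its position is immaterial, since only potential differences enter Eq.~(\ref{eq:sinh}).

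Two networks are \emph{distinguishable} at resolution $\epsilon$ if their responses differ by more than $\epsilon$ for some $x$ in the window. Let $B(N,V,\epsilon)$ be the binary logarithm of the largest number of pairwise distinguishable networks. The states of any one PWP sample are particular networks. Hence $B$ bounds the information that static, nondestructive measurements can recover from a sample, however it was written.

For the lower bounds we demand more. All bonds of the sample share a threshold $U_c$ and an on/off ratio, which we fix at $\Gamma=e^8\approx3000$. Every bond starts in the off state. It switches permanently from $g$ to $\Gamma g$ when $|U|>U_c$. Let $M(N,V)$ be the largest number of bonds (cells) in one sample, for any choice of $U_c$, with these two properties:
\begin{itemize}
\item Each cell can be switched by a pulse within the window that switches no other bond, whatever the states of the other cells.
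\item Each cell has a read pattern $x$ in the window that switches nothing. It puts $\phi(x)$ in one of two fixed intervals, more than one unit apart, according to the state of that cell.
\end{itemize}
Clearly $M\le B$ for $\epsilon\le1$.

\begin{theorem}
Fix $0<\epsilon\le1$. There are absolute constants $c,V_0>0$ and a constant $C_\epsilon$ such that the following holds for all large $N$. For $V_0\le V\le\ln N$,
\begin{equation}\label{eq:small}
\exp\left(e^{cV}\right)\le M\le B\le N^{C_\epsilon Ve^V}.
\end{equation}
For $\ln N\le V\le N^2$,
\begin{equation}\label{eq:large}
\left(\frac{cV}{\ln N}\right)^N\le M\le B\le\left(\frac{4V}{\ln N}\right)^N.
\end{equation}
Moreover:

(a) $B=e^{o(N)}$ if $V\le\sigma\ln N$ with fixed $\sigma<1$, whereas $M\ge2^{\lfloor(N-3)/2\rfloor}$ if $V\ge c^{-1}\ln N$.

(b) $B\ge N!$ requires $V\ge[e^{-1}-o(1)]N\ln N$, whereas $M\ge N!$ if $V\ge c^{-1}N\ln N$.
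\end{theorem}

\section{Capacity of PWP systems}\label{sec:cap}

\subsection{General}

The upper bound holds for a wider class of bonds. Call a characteristic $J=f(U)$ \emph{admissible} if $f$ is odd, real on the real axis, and holomorphic with $\Re f'>0$ in the strip $|\Im U|<\pi/2$. Equation~(\ref{eq:sinh}) is admissible because $\Re\cosh U=\cosh(\Re U)\cos(\Im U)$. So are ohmic bonds and the laws $g\sinh\beta U$ with $0<\beta\le1$.

Existence and uniqueness of real solutions for monotone networks are classical.\cite{duffin} We need a complex version that is uniform over all networks.

\begin{lemma}\label{lem:tube}
Let every bond $e$ have an admissible characteristic $f_e$, and let
\[
\Omega=\{x\in\mathbb C^N:\ |\Im x_i|<\pi/4\ \text{for all }i\}.
\]
For each $x\in\Omega$, Kirchhoff's equations have exactly one solution with all $|\Im v_u|<\pi/4$. It is holomorphic in $x$. Each $\Re v_u$ lies between the smallest and largest $\Re x_i$, and each $\Im v_u$ lies between the smallest and largest $\Im x_i$.
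\end{lemma}

\begin{proof}
We consider only potentials with $|\Im v_u|<\pi/4$, so all drops lie in the strip of admissibility.

\emph{Bounds.} An admissible $f$ is real on the real axis and imaginary on the imaginary axis. For $U=U_1+iU_2$ this gives
\begin{align*}
\Re f(U)&=\int_0^{U_1}\Re f'(t+iU_2)\,dt,\\
\Im f(U)&=\int_0^{U_2}\Re f'(U_1+it)\,dt.
\end{align*}
Thus $\Re f(U)$ is a positive multiple of $U_1$, and $\Im f(U)$ is a positive multiple of $U_2$. The real part of Kirchhoff's law at $u$ then says that $\Re v_u$ is an average, with positive weights, of its values at the neighbors. The imaginary part says the same of $\Im v_u$. The discrete maximum principle gives both bounds.

\emph{Uniqueness.} Let $v$ and $\tilde v$ be solutions with the same $x$ and with drops $U_e$ and $\tilde U_e$. Subtract their equations at $u$, multiply by the complex conjugate of $v_u-\tilde v_u$, and sum over $u$. The result is
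\begin{equation}\label{eq:tell}
\sum_e\kappa_e|U_e-\tilde U_e|^2=0,
\end{equation}
where $\kappa_e$ is the average of $f_e'$ over the segment from $\tilde U_e$ to $U_e$. Since $\Re\kappa_e>0$, all drops agree, and so $v=\tilde v$. The same computation with $\kappa_e=f_e'(U_e)$ shows that the Jacobian with respect to the interior potentials is invertible.

\emph{Existence.} The set of $x\in\Omega$ admitting a solution contains $0$. It is open by the implicit function theorem. It is also closed in $\Omega$: along a sequence converging in $\Omega$, the bounds confine the solutions to a compact subset of $\{|\Im v_u|<\pi/4\}$. Since $\Omega$ is connected, the set is all of $\Omega$. The implicit function theorem and uniqueness give holomorphy.
\end{proof}

For real $x$ this solution is real, and it is the physical one.

\subsection{Upper bound}

We count analytic functions by polynomial approximation, in the manner of Kolmogorov and Tikhomirov.\cite{kt} The approximation below has no constants that depend on $N$.

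\begin{proposition}\label{prop:up}
Let $0<\epsilon\le1$ and let $m\ge1$ be an integer. Put $\Delta=V/m$ and
\[
k=\left\lfloor\tfrac12e^{\Delta}\left[\Delta+\ln(4/\epsilon)\right]\right\rfloor .
\]
Then, even if all admissible characteristics are allowed,
\begin{equation}\label{eq:up}
B\le m^N\binom{N+k}{k}\log_2\left(3+\frac{4V}{\epsilon}\right).
\end{equation}
\end{proposition}

\begin{proof}
Center the window at zero and divide $[-V/2,V/2]^N$ into $m^N$ cubes of side $\Delta$. Write a point of the cube with center $x^0$ as $x=x^0+y\Delta/2$, where $y\in[-1,1]^N$.

The function $\artanh$ maps the unit disk onto the strip of half-width $\pi/4$. By Lemma~\ref{lem:tube},
\[
F(\zeta)=\phi(x^0+y\artanh\zeta)=\sum_{j\ge0}F_j(y)\zeta^j
\]
is holomorphic for $|\zeta|<1$, with $|\Im F|<\pi/4$. Because $\artanh0=0$, the Taylor series of $\phi$ at $x^0$ shows that $F_j$ is a real polynomial in $y$ of degree at most $j$. For $j\ge1$ and $0<r<1$,
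\[
F_j(y)r^j=\frac1\pi\int_0^{2\pi}\Im F(re^{i\theta})\sin j\theta\,d\theta .
\]
Letting $r\to1$ gives $|F_j(y)|\le1$.

Now $\phi(x)=F(\zeta_0)$ with $\zeta_0=\tanh(\Delta/2)$. We have $\zeta_0\le\exp(-2e^{-\Delta})$ and $1-\zeta_0\ge e^{-\Delta}$. Truncating the series after $j=k$ therefore causes an error of at most
\[
\frac{\zeta_0^{k+1}}{1-\zeta_0}\le\exp\left[\Delta-2(k+1)e^{-\Delta}\right]\le\frac\epsilon4 .
\]

Polynomials of degree at most $k$ form a space of dimension $\mathcal D=\binom{N+k}{k}$. Give it the maximum norm on the cube. Since $|\phi|\le V/2$, the truncations lie in the ball of radius $R=V/2+\epsilon/4$. A maximal $\epsilon/4$-separated subset of this ball is an $\epsilon/4$-net. By comparison of volumes, it has at most $(1+8R/\epsilon)^{\mathcal D}=(3+4V/\epsilon)^{\mathcal D}$ elements.

Label each network, on each cube, by a net element within $\epsilon/2$ of its response. Networks with the same labels on all $m^N$ cubes are indistinguishable. Counting the labels gives Eq.~(\ref{eq:up}).
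\end{proof}

\subsection{Feed-forward circuits}

We now turn to the lower bound, using only bonds that obey Eq.~(\ref{eq:sinh}).

In an \emph{ideal circuit} the nodes are ordered, with the electrodes first. Each interior node has bonds $g_i$ to some earlier nodes, its parents, at potentials $y_i$. Its ideal potential $u$ balances the currents from the parents alone. Solving $\sum_ig_i\sinh(y_i-u)=0$ gives
\begin{equation}\label{eq:node}
u=\frac12\ln\frac{\sum_ig_ie^{y_i}}{\sum_ig_ie^{-y_i}} .
\end{equation}
This value lies between the extreme $y_i$. It changes by at most $\delta$ if every $y_i$ changes by at most $\delta$.

The loading that Eq.~(\ref{eq:node}) ignores can be suppressed by making later stages weaker. This is a standard device, used for example in Ref.~\onlinecite{scellier}. Give the electrodes rank zero, and give every other node a rank one higher than the largest rank of its parents. Let $D$ be the largest rank. Let $\Lambda$ bound, at every interior node, the ratio of the total conductance to its children to the total conductance to its parents.

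\begin{lemma}\label{lem:load}
For each node of rank $r$, multiply the conductances to its parents by $\lambda^r$, where $0<\lambda\le1$. For all $x$ in a window of length $V$, the true potentials of the resulting network are within $D\lambda\Lambda\sinh V$ of the ideal ones.
\end{lemma}

\begin{proof}
All true potentials lie in the window. Divide Kirchhoff's law at a node $u$ of rank $r$ by $\lambda^r$. It gives
\[
\Big|\sum_ig_i\sinh(v_i-v_u)\Big|\le\lambda\Lambda\sinh V\sum_ig_i ,
\]
with sums over the parents. The sum on the left decreases in $v_u$ at a rate of at least $\sum_ig_i$. Hence $v_u$ is within $\lambda\Lambda\sinh V$ of Eq.~(\ref{eq:node}) evaluated at the true parent potentials. These errors at most add from one rank to the next.
\end{proof}

\subsection{Gates with exponentially small loss}

When the largest and smallest inputs dominate the two sums in Eq.~(\ref{eq:node}), each is transmitted with gain $1/2$. The next lemma shows how to avoid this attenuation.

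\begin{lemma}\label{lem:gate}
Let $W\ge20$, and let two electrodes be held at $\pm9W$. Fix $\nu\le e^W$ numbers $\mu_i$ with $|\mu_i|\le W$. There are two ideal circuits, each with $2\lceil3W\rceil$ interior nodes, whose outputs are within $e^{-W}$ of
\begin{equation}\label{eq:gates}
\ln\sum_{i=1}^\nu e^{\mu_i+y_i}\quad\text{and}\quad-\ln\sum_{i=1}^\nu e^{\mu_i-y_i},
\end{equation}
respectively, for all inputs with $|y_i|\le W$.
\end{lemma}

We call these the \emph{parallel} and \emph{series} gates, because they combine the quantities $e^{y_i}$ as conductances combine.

\begin{proof}
\emph{The ladder.} Take inputs $y_i$ with conductances $g_i$, and put
\[
P=\sum_ig_ie^{y_i},\qquad Q=\sum_ig_ie^{-y_i}.
\]
Assume that
\begin{equation}\label{eq:PQ}
e^{-2W}\le P\le e^{7W},\qquad PQ\le e^{6W}.
\end{equation}
Let $n=\lceil3W\rceil$ and $\tau_j=2^{j-n}e^{-4W}$, and let $u_0=-9W$ be the lower supply electrode. For $0\le j<n$, the parents of node $u_{j+1}$ are all the inputs, with conductances $g_i$, and the node $u_j$, with conductance $1/(3\tau_j)$.

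Write $e^{u_j}=P\tau_j\rho_j$. Equation~(\ref{eq:node}) becomes exactly
\begin{equation}\label{eq:rec}
\rho_{j+1}^2=\frac{\rho_j(3+\rho_j)}{4\,(1+3\tau_j^2\rho_jPQ)} .
\end{equation}
Put $\theta_j=-\ln\rho_j$. Then $\theta_0=5W-n\ln2+\ln P$ lies in $[0,12W]$, by Eq.~(\ref{eq:PQ}) and $n\ln2\le3W$. Equation~(\ref{eq:rec}) preserves the inequality $\rho_j\le1$. Using $(3+\rho)/4\ge\rho^{1/4}$, we obtain
\[
0\le\theta_{j+1}\le\tfrac58\theta_j+\tfrac32\tau_j^2PQ .
\]
Since $\sum_{j<n}\tau_j^2\le e^{-8W}/3$,
\[
\theta_n\le12W(5/8)^{3W}+\tfrac12e^{-2W}\le e^{-W}.
\]
The ladder thus delivers
\begin{equation}\label{eq:ladder}
u_n=\ln P-4W-\theta_n,\qquad0\le\theta_n\le e^{-W}.
\end{equation}

\emph{The gates.} Take $g_i=e^{\mu_i}$. Then $P$ and $Q$ lie in $[e^{-2W},e^{3W}]$, so Eq.~(\ref{eq:PQ}) holds and $-6W-1\le u_n\le-W$.

Feed $u_n$, with unit conductance, into a mirror ladder, in which all signs are reversed and the supply is $+9W$. For this ladder, $P$ and $Q$ are replaced by $e^{-u_n}$ and $e^{u_n}$, so Eq.~(\ref{eq:PQ}) holds again. Its output is
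\[
u_n+4W+\theta_n'=\ln P-\theta_n+\theta_n',
\]
with $0\le\theta_n'\le e^{-W}$. This is the parallel gate. Exchanging the two supplies gives the series gate.
\end{proof}

\subsection{Plasticity by switching}\label{sec:write}

The memory consists of decoders, cells, and a selection tree. The tree follows the relay trees of switching theory,\cite{shannon} and the addresses are constant-sum (``hot'') codes of the kind used in nanowire decoders.\cite{jamaa}

\begin{proposition}\label{prop:low}
Let $s\ge200$, and let $K,b,d$ be integers with
\[
K\ge2,\quad2\le b\le s/20,\quad1\le d\le e^{s/8}.
\]
Let $A$ be a largest subset of $\{1,\dots,K\}^b$ on which the sum of the coordinates is constant. If $N\ge bd+3$ and $V\ge106Ks$, then
\begin{equation}\label{eq:low}
M(N,V)\ge|A|^d\ge(K^{b-1}/b)^d .
\end{equation}
\end{proposition}

The proof occupies this subsection and the next. The second inequality holds because the coordinate sum takes at most $bK$ values.

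Put $W=2Ks$ and $U_c=22W$. We use two supply electrodes at $\pm9W$, a write electrode at potential $w$, and $bd$ address electrodes in $d$ blocks of $b$. An address $a\in A^d$ is applied by setting $x_i=sa_i$, so that $0\le x_i\le W/2$. The potential $w$ will stay above $-44W$, so a window of length $53W=106Ks$ suffices.

We first describe an ideal circuit. We then choose $\lambda$ in Lemma~\ref{lem:load} so that the true potentials are within $0.1$ of the ideal ones, for all $x$ in the window and all states of the cells. Below, $\simeq$ denotes equality to within the gate error $e^{-W}$.

\emph{Decoders.} For each $\alpha\in A^d$, a series gate produces
\[
p_\alpha\simeq-\ln\Big[\frac1{bd}\sum_{i=1}^{bd}e^{s\alpha_i-x_i}\Big].
\]
Lemma~\ref{lem:gate} applies because $\ln(bd)\le s/4$. Let address $a$ be applied. Any $\alpha\ne a$ has the same coordinate sum as $a$, so some $\alpha_i\ge a_i+1$. Therefore
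\begin{equation}\label{eq:dec}
p_a\simeq0,\qquad-W/2\le p_\alpha\le-s/2\quad(\alpha\ne a).
\end{equation}

\emph{Cells.} Each decoder output $p=p_\alpha$ feeds a node $\ell$ through the \emph{storage bond}, whose conductance is $1$ when off and $\Gamma$ when on. The other parent of $\ell$ is the write electrode, joined by a bond whose off conductance is $\Gamma$. Put $S=p-w$. Equation~(\ref{eq:node}) gives
\begin{equation}\label{eq:cell}
p-\ell=S/2+h,\qquad\ell-w=S/2-h.
\end{equation}
Here $h=0$ if the cell is on, and
\[
h=\frac12\ln\frac{1+\Gamma e^S}{\Gamma+e^S}
\]
if it is off. For an off cell, $0\le h<4$ when $S\ge0$, and $h>3.99$ when $S\ge12$.

A \emph{tap} node has parents $p$ and $\ell$ with unit conductances, so its potential is $t_\alpha=(p+\ell)/2$. The taps feed the tree of Sec.~\ref{sec:read}. That tree has no other inputs except the address and supply electrodes.

\emph{Writing.} While all electrodes are in $[-9W,9W]$, every true drop is at most $18W<U_c$. Addresses can therefore be changed safely with $w=0$. To write cell $a$, apply its address, lower $w$ from $0$ to $4-44W$, and return it to $0$.

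Suppose cell $a$ is off. At the bottom of the pulse, Eqs.~(\ref{eq:dec}) and (\ref{eq:cell}) give it an ideal storage drop of at least
\[
22W-2-e^{-W}+3.99>U_c+1 .
\]
Every other ideal drop stays below $U_c-1$ in magnitude throughout the pulse:
\begin{itemize}
\item In a cell with $S<0$, all drops are at most $|S|\le W/2$.
\item If $S\ge0$, the drops on the write bond and on an on storage bond are at most $S/2\le U_c-1.9$.
\item If $S\ge0$, the drop on an unselected off storage bond is at most $S/2+4\le U_c+2-s/4$.
\item Each tap bond carries half the storage drop, which is at most $U_c+3$. It also follows that $-12W\le t_\alpha\le1$.
\item Decoder nodes lie in $[-9W,9W]$ and tree nodes lie in $[-12W,9W]$. Their drops are at most $21W$.
\end{itemize}
True and ideal drops differ by at most $0.2$. Hence the storage bond of cell $a$ switches, and no other bond does.

\subsection{Nondestructive reading}\label{sec:read}

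To read cell $a$, apply its address and set $w=-16$. No bond switches, because all electrodes are in $[-9W,9W]$. By Eqs.~(\ref{eq:dec}) and (\ref{eq:cell}),
\[
t_a=\tfrac34p_a-4-h/2 .
\]
This is within $0.01$ of $-4$ for an on cell and of $-6$ for an off cell. Every other tap lies between its $p_\alpha$ and $w$. Thus all taps lie in $[-W/2,-3]$.

The tree has a node $z_\pi$ for each word $\pi\in A^j$, $0\le j\le d$. The leaves are the taps, $z_\alpha=t_\alpha$, and the root is the probe. Let $j<d$, and let $x_1,\dots,x_b$ now denote the potentials of block $j+1$. For each $\gamma\in A$, a series gate forms
\begin{equation}\label{eq:sel}
\hat z_{\pi\gamma}\simeq-\ln\Big[e^{-z_{\pi\gamma}}+\sum_{i=1}^be^{s\gamma_i-s/2-x_i}\Big].
\end{equation}
A parallel gate then forms
\begin{equation}\label{eq:sum}
z_\pi\simeq\ln\sum_{\gamma\in A}e^{\hat z_{\pi\gamma}} .
\end{equation}
The offsets and the numbers of inputs satisfy Lemma~\ref{lem:gate}, since $|A|\le K^b\le e^W$.

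Let $\gamma^*\in A$ be the word applied to this block. For $\gamma\in A$ with $\gamma\ne\gamma^*$, put
\[
\delta(\gamma)=\max_i(\gamma_i-\gamma_i^*)\ge1 .
\]
If $\delta(\gamma)=l$, the numbers $l-\gamma_i+\gamma^*_i$ are nonnegative integers with sum $bl$. There are at most $\binom{bl+b-1}{b-1}\le4^{bl}$ such words. Since $4^b\le e^{0.07s}$,
\begin{equation}\label{eq:leak}
\sum_{\gamma\ne\gamma^*}e^{-s\delta(\gamma)}\le\sum_{l\ge1}(4^be^{-s})^l\le e^{-0.9s}.
\end{equation}

Suppose that all children of $\pi$ lie in $[-W/2-1,0]$. Then Eq.~(\ref{eq:sel}) is valid and gives $|\hat z_{\pi\gamma}|\le W$, so Eq.~(\ref{eq:sum}) is valid too. Write $z^*=z_{\pi\gamma^*}$. Up to the gate error,
\begin{gather*}
z^*-be^{-s/2}\le\hat z_{\pi\gamma^*}\le z^*,\\
\hat z_{\pi\gamma}\le s/2-s\delta(\gamma)\qquad(\gamma\ne\gamma^*).
\end{gather*}
With Eq.~(\ref{eq:leak}), and including the errors of both gates,
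\begin{align*}
z_\pi&\ge z^*-be^{-s/2}-2e^{-W},\\
z_\pi&\le\ln\left(e^{z^*}+e^{-0.4s}\right)+2e^{-W}.
\end{align*}
For $s\ge200$ and $\eta=e^{-s/4}$, these imply
\begin{equation}\label{eq:step}
z^*-\eta\le z_\pi\le\max(z^*,-7)+\eta .
\end{equation}

The total error over all levels is $d\eta\le e^{-s/8}<0.01$. Induction from the leaves, using Eq.~(\ref{eq:step}), shows that every $z_\pi$ with $\pi\in A^j$ is within $(d-j)\eta$ of the interval $[-W/2,-3]$. This justifies the supposition above at every level.

On the path from leaf $a$ to the root, the values stay above $-7$, so each step changes them by at most $\eta$. The ideal root is therefore within $0.01$ of $t_a$. The true probe potential is within $0.2$ of $-4$ for an on cell and of $-6$ for an off cell, whatever the other cells contain. This proves Proposition~\ref{prop:low}.

\subsection{Small and large bias}

We now deduce the theorem. Recall that $\binom{N+k}{k}\le(N+1)^k$, and that $B$ and $M$ are nondecreasing in $V$.

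\emph{Upper bounds.} Taking $m=1$ in Eq.~(\ref{eq:up}) gives the upper bound in Eq.~(\ref{eq:small}) for every $V\ge1$.

Next fix $0<\sigma<1$ and take $m=\lceil V/(\sigma\ln N)\rceil$. Then $k=O(N^\sigma\ln N)$. For $V\le N^2$ this gives
\begin{equation}\label{eq:sigma}
B\le\left\lceil\frac{V}{\sigma\ln N}\right\rceil^Ne^{o(N)} .
\end{equation}
The choice $\sigma=1/2$ yields the upper bound in Eq.~(\ref{eq:large}). For $V\le\sigma\ln N$, Eq.~(\ref{eq:sigma}) is the first half of (a). Since $N!\ge(N/e)^N$ and $\sigma$ can be arbitrarily close to $1$, it also gives the first half of (b).

\emph{Lower bound at small bias.} Let $V\ge V_0=42400$. In Proposition~\ref{prop:low} take $K=b=2$ and $s=V/212$. Then $A=\{(1,2),(2,1)\}$, and the largest allowed $d$ gives
\begin{equation}\label{eq:bin}
\log_2M\ge\min\left\{\lfloor e^{V/1696}\rfloor,\ \lfloor(N-3)/2\rfloor\right\}.
\end{equation}
This proves the lower bound in Eq.~(\ref{eq:small}) and the second half of (a), with $c=10^{-5}$.

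\emph{Lower bound at large bias.} Take
\begin{gather*}
s=20\ln N,\qquad b=\lfloor\ln N\rfloor,\\
d=\lfloor(N-3)/b\rfloor,\qquad K=\lfloor V/(106s)\rfloor .
\end{gather*}
If $K<2$, then $cV/\ln N<1$, and the bound follows from Eq.~(\ref{eq:bin}). Otherwise Proposition~\ref{prop:low} applies. We have $bd\ge N-2-b$ and $\ln K\le2\ln N$, so
\begin{align*}
\ln M&\ge bd\ln K-d\ln K-d\ln b\\
&\ge N\ln K-[2+o(1)]N .
\end{align*}
For large $N$ it follows that
\[
M\ge(K/8)^N\ge(cV/\ln N)^N ,
\]
again with $c=10^{-5}$. At $V=c^{-1}N\ln N$ this gives $M\ge N^N\ge N!$, which is the second half of (b). The theorem is proved.

\section{Examples of functionality}\label{sec:ex}

{\it Multivalued memory.} Proposition~\ref{prop:up} allows arbitrary conductances, so it already includes any number of resistance levels per bond. Equation~(\ref{eq:large}) shows that binary cells come within a constant factor per electrode of that limit.

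{\it Comparison with a single read line.} Let one node collect $M$ equal bonds. By Eq.~(\ref{eq:node}), its derivative with respect to any one input is at most $e^V/M$. Resolving a change in one input thus requires $Ve^V\ge\epsilon M$. For $M=2^{\lfloor(N-3)/2\rfloor}$ this means a window of order $N$. The ladder gates reduce the window to order $\ln N$, which part (a) shows to be optimal.

{\it Other measuring circuits.} Using several probes multiplies the bound (\ref{eq:up}) by their number. A current measured through a shunt is covered, since the shunt is an admissible bond. If the reader may also leave any electrodes floating and sense them, the bound is multiplied by at most $(N+1)2^N$. In Eq.~(\ref{eq:large}) this changes only the constant, so the scale $N\ln N$ for $N!$ bits is unaffected.

{\it Classification.} Suppose that PWP responses realize every binary labeling of a set of inputs, with a gap exceeding $\epsilon$ between the labels. That set has at most $B$ elements, and our memory provides such a set with $M$ elements. The theorem therefore also gives the largest possible classification capacity with margin.

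{\it Function approximation.} By Lemma~\ref{lem:tube}, the responses are uniformly bounded on compact subsets of $\Omega$. By Montel's theorem, any uniform limit of responses on the window is analytic. Even $\max(x_1,x_2)$ therefore cannot be approximated to arbitrary accuracy. The universality found in Ref.~\onlinecite{waarde} does not survive the restriction to Eq.~(\ref{eq:sinh}) at a fixed temperature.

\section{PWP metrics and implementations}\label{sec:met}

(1) {\it Size.} Each decoder has $O(NW)$ bonds, and the tree has $O(bW)$ bonds per cell. The memory uses $O(NV)$ bonds per bit.

(2) {\it Materials.} All bonds share the law (\ref{eq:sinh}), the threshold $U_c$, and the ratio $\Gamma$. Only their barriers differ. No amplifiers or transistors are used.

(3) {\it Barrier spread.} Before the scaling of Lemma~\ref{lem:load}, all conductances are $e^{O(W)}$, and so are their reciprocals. Each interior node has $O(W)$ children, and the largest rank is $O(Wd)$. Thus a factor $\lambda$ with $\ln(1/\lambda)=O(W)$ suffices, and the barriers $\xi$ span a range $O(NV^2)$.

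(4) {\it Practicality.} The constants are large and have not been optimized. The construction applies Eq.~(\ref{eq:sinh}) at drops far beyond those that real barriers sustain, and its weakest bonds would make it very slow. It shows that the upper bound is sharp within the model. It is not a device proposal.

\section{Numerical estimates}\label{sec:num}

The upper bound is informative at modest sizes. The cubic sample of Ref.~\onlinecite{ksp} has $N=18$ electrodes, so $N!\approx6\times10^{15}$. Take $\epsilon=10^{-2}$, a resolution of about 0.5~mV.

For $V=1$ and $m=1$ we have $k=9$ and $\binom{27}{9}=4\,686\,825$. Equation~(\ref{eq:up}) gives $B<4.1\times10^7$ bits. For $V=2$, about 0.1~V, the choice $m=2$ gives $B<1.2\times10^{13}$ bits. Both figures hold however many microscopic resistors the sample contains. For much wider windows the bound no longer excludes $N!$ bits.

\section{The role of randomness}\label{sec:rand}

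The upper bounds involve no averaging. They apply to every realization of the disorder, in any spatial dimension, and to samples both smaller and larger than the percolation correlation length. Randomness cannot raise the capacity above them.

The lower bounds use a designed graph and designed barriers. The read and write inequalities are strict, so sufficiently small variations of the barriers are tolerated. We do not claim that a typical random sample comes close to these bounds. Its capacity remains an open problem.

\section{Conclusions}\label{sec:concl}

We have replaced the pathway count for PWP memory by a capacity law with matching bounds. The capacity is at most polynomial in $N$ at fixed bias, and it is doubly exponential in the bias up to $V\sim\ln N$. From there up to $V=N^2$ it equals $[\Theta(V/\ln N)]^N$. The value $N!$ corresponds to a window of order $N\ln N$ thermal voltages.

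These results concern static, nondestructive reading. Transient measurements, and protocols that alter the sample while reading it, are outside their scope. The optimal constants and the capacity at a bounded barrier spread also remain to be found.

\end{document}
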